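# Diffusion Models for High-Dimensional Factorizable Densities: Minimax Rates without Mixing Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diffusion models are known to estimate a factorizable density at the minimax rate when the ambient dimension is fixed. We let the dimension, the number of factors and their strength grow with the sample size $n$. Suppose that the log-density is a sum of $k$ potentials, each a $\beta$-Hölder function of $d$ variables with norm at most $K$. For $2\beta>d$, we prove that the minimax risk in total variation is of order $\sqrt k\,K^{d/(2\beta+d)}n^{-\beta/(2\beta+d)}$. No condition on degrees, correlation decay or temperature is needed, and hidden variables are allowed. The factor $\sqrt k$ persists for every $\beta$ when degree and strength are bounded, but becomes $k^{d/(2\beta+d)}$ in general when $2\beta<d$. For stationary fields with $D$ sites, the sample complexity drops to $D^{d/(2\beta)}$. Diffusion models with weight-sharing networks attain these rates, and a single such estimator adapts to all of them up to logarithmic factors. Finally, if one-way functions exist, there are sparse Bayesian networks whose scores need superpolynomially many parameters without weight sharing and nearly linearly many with it.

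**Keywords:** diffusion model, factorizable density, high dimension, Markov random field, minimax optimality, weight-sharing neural network

## 1. Introduction

Let $X^1,\dots,X^n$ be independent draws from an unknown distribution $P_0$ on $[-1,1]^D$. A standard way to make $P_0$ estimable for large $D$ is to assume that its density factorizes,

$$p_0(x)\propto\exp\Big\{\sum_{a=1}^k\psi_a(x_{I_a})\Big\},\qquad |I_a|\le d. \tag{1}$$

Markov random fields and Bayesian networks have this form. Kwon, Kim, Ohn and Chae (2026) proved that, for $\beta$-Hölder factors, a diffusion model with sparse weight-sharing networks attains the rate $n^{-\beta/(2\beta+d)}$ in total variation without knowing the sets $I_a$. Fan, Gu and Li (2025) obtained the same rate with fully connected networks.

Both results treat $D$ as a constant. The bound of Kwon et al., for instance, contains the factor $(\log n)^{2D+2\beta+1}$, so it is informative only when $n$ is exponential in $D$. Those authors raise two questions. How does the rate depend on $D$ and $k$, and how fast may they grow? Does weight sharing have a provable advantage over fully connected networks? We answer the first question, and we answer the second under a standard cryptographic assumption.

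The difficulty in the first question is that the errors in $k$ potentials accumulate. If each potential is approximated within $\delta$, the log-density is approximated within $k\delta$, which leads to the sample size $k^{1+d/\beta}$. Under weak dependence the errors partly cancel, and $k\delta$ improves to $\sqrt k\delta$. In a strongly dependent field, however, all $k$ errors may be correlated with one global variable. One might therefore expect strong dependence to cost samples.

We show that it does not, provided that $2\beta>d$ or the degree is bounded. Our results are as follows.

- **Minimax rates (Theorem 1).** For $2\beta>d$ and fixed $K$, the risk is of order $\sqrt k\,n^{-\beta/(2\beta+d)}$ on every hypergraph. Hence $k^{1+d/(2\beta)}$ samples are necessary and sufficient. The dependence on $K$ is polynomial and sharp, and the exponent of $k$ changes at $2\beta=d$. We also obtain the sharp rates for bounded-degree fields and for stationary fields.
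- **Additivity (Theorem 2).** For arbitrary potentials whose neural approximation exponents are below $2$, the squared risk is at most of the order of the sum of the single-potential squared rates.
- **Weight sharing (Theorems 3 and 4).** Nearly linearly many shared parameters suffice for smooth sparse models. Networks of polynomial size without sharing can fail, even with unlimited data.

These are statistical results. Our networks have width exponential in $D$, as do those of Kwon et al. Theorem 4 shows that, under its assumption, polynomial size is impossible.

We close with related work. Fixed-dimensional rates for (1) and related models go back to Vandermeulen, Tai and Aragam (2024) and Bos and Schmidt-Hieber (2024), and the minimax theory of diffusion models to Oko, Akiyama and Suzuki (2023). In growing dimension, Mei and Wu (2023) assume that variational inference approximates the denoiser, and Gottwald et al. (2025) assume a quantitative locality condition. The closest result is that of Kumar and Deb (2026), who study discrete diffusions for categorical fields with a bounded flip ratio. Their weight-sharing networks also sum over configurations. Their bound is optimal in the sample size and alphabet size, up to logarithms and a factor polynomial in $D$. Sharp dependence on the number of factors is known for Ising and Gaussian models (Devroye, Mehrabian and Reddad, 2020) and for additive regression (Raskutti, Wainwright and Yu, 2012). We know of no earlier sharp result for (1).

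On the negative side, M. J. Song (2024) and Risteski and Vuong (2026) prove cryptographic lower bounds on the running time of learners. Theorem 4 instead bounds the size of the network, however it is trained. It follows Bogdanov, Mossel and Vadhan (2008) in embedding a circuit in a random field, and Chen, Li, Li and Meka (2022) in using a pseudorandom generator to mislead a generative model.

Sections 2–4 describe the estimator, the networks and the model. Section 5 states the rates, Section 6 the separation, and Section 7 the remaining questions. Proofs are in the Appendix.

### 1.1 Notations and Definitions

Let $\lfloor\beta\rfloor_-$ be the largest integer below $\beta$. The norm $\|g\|_\beta$ is the sum of the sup-norms of the derivatives of $g$ up to order $\lfloor\beta\rfloor_-$ and the $(\beta-\lfloor\beta\rfloor_-)$-Hölder seminorms of the highest ones. For a bounded function $U$ on a cube, $Q_U$ is the distribution with density proportional to $e^U$. We write $d_{\rm TV}$ and $\mathrm{KL}$ for total variation and Kullback–Leibler divergence, and $Z$ for a standard normal vector. The constants $C$ and $c$ may change from line to line.

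## 2. Diffusion Models

Let $(X_t)$ be the Ornstein–Uhlenbeck process $dX_t=-X_t\,dt+\sqrt2\,dB_t$ with $X_0\sim P_0$, and let $P_t$ be the law of $X_t$. Put $\mu_t=e^{-t}$, $\sigma_t^2=1-\mu_t^2$ and $\gamma_t=\mu_t^2/\sigma_t^2$. One integer $b\ge1$ controls all precisions, and we set $\underline T=2^{-b}$ and $\overline T=b$. Note that $\gamma_{\underline T}\le2^{b-1}$.

A *denoiser* is a measurable map $M:\mathbb R^D\times(0,\infty)\to[-1,1]^D$. Its *field* is

$$\mathbf f(y,t)=\sigma_t^{-2}\{\mu_tM(\mu_ty/\sigma_t^2,\gamma_t)-y\}.$$

The score $\mathbf f_0=\nabla\log p_t$ is the field of $M_0(w,\gamma)=\mathbb E[X_0\mid\gamma X_0+\sqrt\gamma Z=w]$. The denoising score matching loss is

$$\ell_{\mathbf f}(x)=\int_{\underline T}^{\overline T}\mathbb E\Big\|\mathbf f(\mu_tx+\sigma_tZ,t)+\frac Z{\sigma_t}\Big\|_2^2dt=\frac12\int_{\gamma_{\overline T}}^{\gamma_{\underline T}}\mathbb E\|M(\gamma x+\sqrt\gamma Z,\gamma)-x\|_2^2\,d\gamma .$$

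Its excess risk is the integrated score error,

$$\mathcal E(\mathbf f)=\mathbb E[\ell_{\mathbf f}(X_0)-\ell_{\mathbf f_0}(X_0)]=\int_{\underline T}^{\overline T}\mathbb E\|\mathbf f(X_t,t)-\mathbf f_0(X_t,t)\|_2^2\,dt .$$

We write $\mathcal E_P$ when the data distribution is $P$.

A field generates the law $\widehat P_{\mathbf f}$ of $Y_{\overline T-\underline T}$, where

$$dY_s=\{Y_s+2\mathbf f(Y_s,\overline T-s)\}\,ds+\sqrt2\,dB_s,\qquad Y_0\sim N(0,\mathbb I_D). \tag{2}$$

Given a countable family of fields with positive weights $\pi_{\mathbf f}$ of total mass at most one, let

$$\widehat{\mathbf f}\in\operatorname*{argmin}_{\mathbf f}\Big\{\sum_{i=1}^n\ell_{\mathbf f}(X^i)+2\log\frac1{\pi_{\mathbf f}}\Big\},\qquad\widehat P=\widehat P_{\widehat{\mathbf f}}. \tag{3}$$

For a finite family with equal weights, this is ordinary empirical risk minimization.

## 3. Weight-Sharing Neural Networks

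A *filter* is a feedforward ReLU network with one output and dyadic rational weights. Skip connections and linear units are allowed. We encode a filter unit by unit in a self-delimiting binary code. Each edge is given by its weight and its source, which is either a named input or a number of steps back to an earlier unit. The *length* $|A|$ of a filter is the number of bits used, and it bounds the number of parameters. The length of a linear combination is at most a constant times the total length of its terms and coefficients.

Let $G$ be the set of midpoints of the $2^b$ equal subintervals of $[-1,1]$. Let $z(x)$ round each coordinate of $x$ to $G$. Let $\mathcal T$ be the group of translations if the coordinates form a periodic lattice, and the trivial group otherwise.

A *grid network* consists of an integer $D'\in[D,2^b]$ and five filters $A_0,A_1,A_2,B_0,B_1$. It computes a denoiser $M(w,\gamma)$ in three steps.

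1. At every $z\in G^{D'}$, compute the *energy* $U(z)=A_0(z)+\sum_{\tau\in\mathcal T}A_1(\tau z)$. These two filters read the binary digits of $z$.
2. Attach to $z$ the state $(\alpha,u)$ with $\alpha=U(z)+\sum_{i\le D}A_2(z_i,w_i,\gamma)$ and $u=(z_1,\dots,z_D)$.
3. Merge the states in pairs along a fixed binary tree, using
$$(\alpha,u),(\alpha',u')\mapsto\big(B_0(\alpha,\alpha'),\ (B_1(\alpha,\alpha',u_i,u_i'))_{i\le D}\big).$$
After $bD'$ rounds, output the remaining vector clipped to $[-1,1]^D$.

This is a ReLU network made of convolution and pooling. The pooling filters are also reused across rounds. Untying them across rounds, as in the class of Kwon et al., multiplies their total length by $bD'$.

The length $|\mathbf f|$ of a grid network is the total length of its filters and of $D'$. By Kraft's inequality, $\sum_{\mathbf f}2^{-|\mathbf f|}\le1$. The *universal estimator* is (3) over all grid networks with $\pi_{\mathbf f}=2^{-|\mathbf f|}$.

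## 4. Factorizable Densities

We use the following form of (1).

**(F)** $P_0$ is the law of the first $D$ coordinates under $Q_\Psi$ on $[-1,1]^{D'}$, where $\Psi(x)=\sum_{a=1}^k\psi_a(x_{I_a})$, $|I_a|\le d$ and $D\le D'\le dk$.

The sets $I_a$ are called *scopes*. They are unknown and may repeat. The last $D'-D$ coordinates are hidden. The bound $D'\le dk$ is automatic if every coordinate occurs in some scope.

For a Markov random field, the scopes are cliques. For a Bayesian network, each scope is a vertex with its parents, and the potential is the log conditional density.

## 5. Main Results

### 5.1 Assumptions

We always assume (F) and (S) below. The last two conditions define special cases.

**(S)** $\|\psi_a\|_\beta\le K$ for all $a$, where $K\ge1$.

**(D)** Every coordinate lies in at most $\Delta$ scopes.

**(T)** The coordinates form the lattice $(\mathbb Z/L\mathbb Z)^r$, $D'=D=k=L^r$, and $\Psi(x)=\sum_{\tau\in\mathcal T}\psi((\tau x)_I)$ for one unknown potential and scope.

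The constant $K$ plays the role of an inverse temperature and is never required to be small. For fixed $D$, the assumptions of Kwon et al. imply (F) and (S) after taking logarithms. Their condition on smoothness near the boundary is not needed here.

### 5.2 Convergence Rate

Put $\rho_n(K)=K^{d/(2\beta+d)}n^{-\beta/(2\beta+d)}$, and define $\epsilon_n$ by the table.

| Case | Condition | $\epsilon_n$ |
|---|---|---|
| (a) | $2\beta>d$ | $\sqrt k\,\rho_n(K)$ |
| (b) | $2\beta=d$ | $\sqrt{k\log n}\,\rho_n(K)$ |
| (c) | $2\beta<d$ | $\rho_n(kK)$ |
| (d) | (D), any $\beta>0$ | $\sqrt k\,n^{-\beta/(2\beta+d)}$ |
| (e) | (T), any $\beta>0$ | $\sqrt D\,(nD)^{-\beta/(2\beta+d)}$ |

In cases (a)–(c), constants depend only on $(\beta,d)$. In cases (d) and (e), they may also depend on $K$ and $\Delta$. They never depend on $n$, $D$ or $k$.

**Theorem 1.** *There are constants $C_0,C,c>0$ such that the following holds for $n\ge3$ and $b\ge C_0\log(nD)$. All suprema are over the class in question.*

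*(i) There is a finite family of grid networks for which empirical risk minimization gives*
$$\sup_{P_0}\mathbb E\,d_{\rm TV}(P_0,\widehat P)\le C\epsilon_n .$$

*(ii) The universal estimator satisfies*
$$\sup_{P_0}\mathbb E\,d_{\rm TV}(P_0,\widehat P)\le Cb^C\epsilon_n .$$

*(iii) Every estimator $\widetilde P$ satisfies*
$$\sup_{P_0}\mathbb E\,d_{\rm TV}(P_0,\widetilde P)\ge c\,(1\wedge\epsilon_n),$$
*with $\sqrt{\log n}$ omitted in case (b). In cases (a), (b) and (d), this holds for every admissible list of $k$ distinct $d$-element scopes in $\{1,\dots,D\}$, even if the list is known. In case (c) it holds for $D\ge d$, and in case (e) for $L>d$.*

With $b=\lceil\log^2(nD)\rceil$, part (ii) applies once $nD$ exceeds a constant. The universal estimator then uses none of $\beta$, $d$, $K$, $k$, the scopes or the number of hidden variables.

For fixed $K$, cases (a) and (d) show that consistent estimation is possible exactly when $k=o(n^{2\beta/(2\beta+d)})$. In case (e), the condition is $D=o(n^{2\beta/d})$. Thus, when $2\beta>d$, a stationary field can be learned from fewer images than it has pixels, at any fixed temperature.

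Case (a) reflects a principle that involves neither smoothness nor scopes.

**Theorem 2.** *Let $\bar\nu<2$ and $D'\le2^b$. Let $P_0$ be the law of the first $D$ coordinates under $Q_\Psi$, where $\Psi=\sum_{a=1}^k\psi_a$ and the $\psi_a$ are bounded functions on $[-1,1]^{D'}$. Suppose that there are $H_a\ge1$ and $\nu_a\in(0,\bar\nu]$ with the following property: for every integer $0\le j\le\log_2n+2$, some filter $g$ satisfies*
$$\|\psi_a-g\circ z\|_\infty\le2^{-j},\qquad|g|\le H_a2^{\nu_aj}.$$
*Then, with $C=C(\bar\nu)$, the universal estimator satisfies*
$$\mathbb E\,d_{\rm TV}(P_{\underline T},\widehat P)^2\le C\Big\{\sum_{a=1}^k\Big(\frac{H_a}n\Big)^{2/(2+\nu_a)}+\frac{b^C}n+D2^{-b}\Big\}.$$

Each summand is the usual squared rate for a single potential of that complexity. The rates add as if the factors were independent, although every factor may depend on every coordinate. Case (c) shows that this fails for exponents above $2$. Lemma 6 bounds the remaining distance $d_{\rm TV}(P_0,P_{\underline T})$.

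We now outline the statistical part of the proofs. Existing analyses bound the variance of the loss, and these bounds grow with $D$. We use instead that the loss is an expected negative log-likelihood on path space (Y. Song et al., 2021; see also Chewi et al., 2025). The argument of Barron and Cover (1991) and Zhang (2006) then gives an oracle inequality with absolute constants, Proposition 11. What remains is to approximate the score by a short network.

### 5.3 Approximation Theory

**Theorem 3.** *In the setting of Theorem 1, suppose that $\epsilon_n\le1$. There is a finite family $\mathcal L$ of grid networks with*
$$\log|\mathcal L|\le Cn\epsilon_n^2,\qquad\max_{\mathbf f\in\mathcal L}|\mathbf f|\le Cb^Cn\epsilon_n^2,\qquad\sup_{P_0}\min_{\mathbf f\in\mathcal L}\mathcal E(\mathbf f)\le C\epsilon_n^2 .$$

Pooling turns an energy $U$ into the score of $Q_U$, and the score error is then controlled by $\mathrm{KL}(Q_\Psi,Q_U)$. So it suffices to find a short energy with small divergence. We do this in two ways.

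For general scopes, we cannot rely on the data distribution to make errors cancel, so we make the approximation random. Each potential is written as a telescoping sum of finer and finer approximations. A fine increment is kept with a small probability $q$ and, if kept, multiplied by $1/q$. Up to a negligible truncation, the $k$ errors are then independent and centered *at every fixed point* $x$. Their variances therefore add under any distribution of $x$. The variance and the expected length can both be summed over scales when the exponent $d/\beta$ is below $2$.

This construction combines Maurey's empirical method (Pisier, 1981) with the unbiased multilevel estimator of Rhee and Glynn (2015). Averaging a log-loss over random parameters also appears in Kakade and Ng (2004).

For bounded degree, we choose errors that have size $\delta$ but integrate to $O(\delta^2)$ against smooth functions. The conditional law of a scope given all other coordinates is smooth at every fixed temperature. Each error is therefore nearly centered given the other coordinates, and a coloring argument finishes the proof.

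## 6. Sub-Optimality of Networks without Weight Sharing

A field is *plain of size $S$* if its denoiser is a clipped ReLU network with at most $S$ units and edges and with real weights bounded by $2^S$. Depth and connectivity are unrestricted, so fully connected networks are included. Lower bounds for such networks are circuit lower bounds, and we use the following standard assumption.

**(O)** There are one-way functions secure against polynomial-size circuits.

**Theorem 4.** *Assume (O). There is a sequence of Bayesian networks on $[-1,1]^{D'}$, with $D'\to\infty$, that satisfy (F) and (D) with $k=D'$ and $d=\Delta=3$, and satisfy (S) for every $\beta$ with $K\le C_\beta(\log D')^{C_\beta}$. For any fixed $\kappa\ge2$ and $b=\lceil\kappa\log_2D\rceil$, they have the following properties.*

*(i) Let all coordinates be observed. There is $c>0$ such that every sequence of plain fields of polynomial size has $\mathcal E(\mathbf f)\ge D^c$ for large $D$.*

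*(ii) Let a specified set of at most half of the coordinates be hidden. There is $C_1$ such that the following holds for every polynomially bounded $S\ge D^{C_1}$. If $\mathbf f$ is plain of size $S$ and minimizes the population loss among such fields up to $o(1)$, then*
$$d_{\rm TV}(P_0,\widehat P_{\mathbf f})\to1 .$$

*(iii) In both settings, for every $\eta>0$ and sufficiently large $\kappa$, there are grid networks of length at most $D^{1+\eta}$ with $\mathcal E(\mathbf f)\to0$. The universal estimator is consistent in total variation with $n=\lceil D^{1+\eta}\rceil$.*

Under (O), parts (i) and (iii) establish the advantage of weight sharing conjectured by Kwon et al., in the regime of growing dimension. The proof of (i) uses only that the denoiser can be evaluated by small circuits. It therefore also covers networks, with the same bound on the weights, that output the score directly from $(y,t)$. Consequently, the approximation theorem of Fan et al. has no version of polynomial size in $D$ with such weights. Part (ii) shows that the failure can reach the generated distribution.

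## 7. Discussion

Strong dependence can make a factorizable density hard to denoise, but in cases (a), (d) and (e) it does not change the number of samples needed. Weight sharing lets a network perform the hard computation without acquiring more free parameters.

Three points remain open. First, the bounds at $2\beta=d$ differ by $\sqrt{\log n}$. Second, the lower bound in case (c) repeats one scope. Repeating a scope of size $d-1$ and padding it with distinct dummy coordinates shows that $\sqrt k$ also fails for distinct scopes when $2\beta<d-2$. We do not determine the rate for distinct scopes of unbounded degree when $2\beta<d$. Third, it would be useful to know which strongly dependent models admit networks of polynomial width.

## Appendix A. Auxiliary Lemmas

For bounded $\Psi$ and $U$, with expectations under $Q_\Psi$,

$$\mathrm{KL}(Q_\Psi,Q_U)=\log\mathbb E\,e^{U-\Psi}-\mathbb E(U-\Psi). \tag{4}$$

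In particular, changing $U$ by at most $\eta$ in sup-norm changes the divergence by at most $2\eta$.

**Lemma 5 (Piecewise polynomials).** *Let $s\le d$ and $i\ge0$. There is a set $\mathcal G_i$ of functions on $[-1,1]^s$ with $\log|\mathcal G_i|\le C2^{id}$. Its elements are bounded by $CK$ and are polynomials of degree at most $\lfloor\beta\rfloor_-$ on each dyadic cube of level $i$. Every $\psi$ with $\|\psi\|_\beta\le K$ has some $g\in\mathcal G_i$ such that, for all $\varphi$,*
$$\|g-\psi\|_\infty\le CK2^{-i\beta},\qquad\Big|\int(g-\psi)\varphi\Big|\le CK4^{-i\beta}\|\varphi\|_\beta .$$

*Proof.* Let $\Pi_l$ be the $L^2$ projection onto such piecewise polynomials at level $l$, and let $\Pi_{-1}=0$. By rescaling one cube, the $\Pi_l$ are uniformly bounded in sup-norm. Taylor's theorem then gives $\|\varphi-\Pi_l\varphi\|_\infty\le C2^{-l\beta}\|\varphi\|_\beta$.

The component $(\Pi_l-\Pi_{l-1})\psi$ lies in the sup-norm ball of radius $CK2^{-l\beta}$ in the range of $\Pi_l-\Pi_{l-1}$. This range has dimension at most $C2^{ld}$. For $l\le i$, cover the ball by a net of radius $\eta_l=K2^{-i\beta}4^{-\beta(i-l)}$. The volume bound gives a net of log-cardinality at most $C2^{ld}(1+i-l)$. Let $\mathcal G_i$ consist of all sums of one element from each net. Summing over $l$ proves the bounds on the cardinality and the sup-norms.

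The error at level $l$ is orthogonal to $\Pi_{l-1}\varphi$, so its integral against $\varphi$ is at most $C\eta_l2^{-l\beta}\|\varphi\|_\beta$. The remainder $\psi-\Pi_i\psi$ is orthogonal to $\Pi_i\varphi$, so it contributes at most $CK4^{-i\beta}\|\varphi\|_\beta$. Finally, $\sum_l\eta_l2^{-l\beta}\le CK4^{-i\beta}$. ∎

**Lemma 6 (Early stopping).** *Suppose that $|\Psi(x)-\Psi(y)|\le H\|x-y\|_\infty^s$ on $[-1,1]^{D'}$, with $H\ge1$ and $0<s\le1$. If $P_0$ is a marginal of $Q_\Psi$, then for $t\le1$,*
$$d_{\rm TV}(P_0,P_t)\le CD'^2H^{1/s}t^{s/2}.$$

*Proof.* It suffices to treat $P_0=Q_\Psi$, with density $p$. Fix $Z$, and put $\phi(x)=\mu_tx+\sigma_tZ$ and $r=e(1-\mu_t+\sigma_t\|Z\|_\infty)$. On the cube, $\|\phi^{-1}(x)-x\|_\infty\le r$. If $\|x\|_\infty\le1-r$, the density of $\phi(X_0)$ at $x$ is therefore at least $p(x)(1-Hr^s)$. The distance between the laws of $X_0$ and $\phi(X_0)$ is thus at most $\mathbb P(\|X_0\|_\infty>1-r)+Hr^s$.

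Each one-dimensional conditional density varies by a factor of at most $e$ on intervals of length $H^{-1/s}$, so it is bounded by $eH^{1/s}$. The probability above is at most $2eD'H^{1/s}r$. Average over $Z$, using $\mathbb Er\le C\sqrt{tD'}$. ∎

We use the time-reversal theorem of Haussmann and Pardoux (1986) in the following form. For any initial law $P$ on the cube, $(X_{\overline T-s})_{0\le s\le\overline T-\underline T}$ solves the equation in (2) with the score $\mathbf f_P$ of $P$, started from $P_{\overline T}$. The difference of any two fields is bounded on $[\underline T,\overline T]$, so Girsanov's theorem applies throughout.

**Lemma 7 (Score error and divergence).** *For laws $P,Q$ on $[-1,1]^D$,*
$$\mathcal E_P(\mathbf f_Q)=\mathrm{KL}(P_{\underline T},Q_{\underline T})-\mathrm{KL}(P_{\overline T},Q_{\overline T}).$$
*If $Q$ is supported on $G^D$ and $P^G$ is the law of $z(X_0)$ under $P$, then*
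$$\mathcal E_P(\mathbf f_Q)\le\mathrm{KL}(P^G,Q)+D2^{-b}. \tag{5}$$

*Proof.* Compute the divergence between the two path laws on $[\underline T,\overline T]$ in two ways. Forward in time the transition kernels agree, so it equals $\mathrm{KL}(P_{\underline T},Q_{\underline T})$. Backward in time, Girsanov's theorem gives $\mathrm{KL}(P_{\overline T},Q_{\overline T})+\mathcal E_P(\mathbf f_Q)$.

For (5), apply the chain rule to the pair $(z(X_0),X_{\underline T})$. By convexity, the conditional term is at most $\frac12\gamma_{\underline T}\mathbb E\|X_0-z(X_0)\|_2^2\le D2^{-b}$. ∎

## Appendix B. Proofs for the Approximation Theory

### B.1 Approximation of the Energy

**Proposition 8 (Random telescoping).** *Let $\Psi=\sum_a\psi_a$ be bounded, and suppose that $\|\psi_a-g_{a,j}\|_\infty\le2^{-j}$ for $0\le j\le J_a$. Let $\xi_{a,j}$ be independent Bernoulli variables with means $q_{a,j}\in[2^{-j},1]$, and put*
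$$U=\sum_a\Big\{g_{a,0}+\sum_{j=1}^{J_a}\frac{\xi_{a,j}}{q_{a,j}}(g_{a,j}-g_{a,j-1})\Big\}.$$
*Then, for an absolute constant $C$,*
$$\mathbb E_\xi\,\mathrm{KL}(Q_\Psi,Q_U)\le C\sum_{(a,j):\,q_{a,j}<1}\frac{4^{-j}}{q_{a,j}}+\Big(\sum_a2^{-J_a}\Big)^2 .$$

*Proof.* Write $U-\Psi=V+B$, where
$$V=\sum_{a,\,j\ge1}\Big(\frac{\xi_{a,j}}{q_{a,j}}-1\Big)(g_{a,j}-g_{a,j-1}),\qquad B=\sum_a(g_{a,J_a}-\psi_a).$$
Let $\mathbb E_x$ denote expectation under $Q_\Psi$. By (4) and the Cauchy–Schwarz inequality,
$$\mathrm{KL}(Q_\Psi,Q_U)\le\tfrac12\log\mathbb E_xe^{2V}-\mathbb E_xV+\tfrac12\log\mathbb E_xe^{2(B-\mathbb E_xB)}.$$
Since $|B|\le\sum_a2^{-J_a}$, Hoeffding's lemma bounds the last term by $(\sum_a2^{-J_a})^2$. The middle term has $\xi$-mean zero. By Jensen's inequality, the $\xi$-mean of the first term is at most $\frac12\log\mathbb E_x\mathbb E_\xi e^{2V}$.

Fix $x$. The summands of $2V(x)$ are independent and centered, and they vanish when $q_{a,j}=1$. Since $|g_{a,j}-g_{a,j-1}|\le3\cdot2^{-j}$, each summand $Y$ has $|Y|\le6$ and $\mathbb EY^2\le36\cdot4^{-j}/q_{a,j}$. Hence $\mathbb Ee^Y\le\exp(C4^{-j}/q_{a,j})$. Multiplying gives a bound that does not depend on $x$. ∎

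**Proposition 9 (Bounded degree).** *Assume (F), (S) and (D). Let $g_a\in\mathcal G_i$ approximate $\psi_a$ as in Lemma 5, and put $U=\sum_ag_a(x_{I_a})$. Then $\mathrm{KL}(Q_\Psi,Q_U)\le Ck4^{-i\beta}$, where $C=C(\beta,d,K,\Delta)$.*

*Proof.* Put $\delta_a=(g_a-\psi_a)(x_{I_a})$. At most $d\Delta$ scopes meet $I_a$. The conditional density of $x_{I_a}$ given the other coordinates therefore has $\beta$-Hölder norm at most $C$. Lemma 5 gives
$$|\delta_a|\le C2^{-i\beta},\qquad|\mathbb E[\delta_a\mid x_{I_a^c}]|\le C4^{-i\beta}.$$

Say that two factors conflict if some scope meets both of their scopes. Each factor has at most $(d\Delta)^2$ conflicts. Partition the factors into $\chi=(d\Delta)^2+1$ conflict-free classes.

Fix a class $\mathcal C$ and condition on the coordinates outside its scopes. The blocks $x_{I_a}$, $a\in\mathcal C$, are then independent and have the conditional densities above. Hoeffding's lemma yields
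$$\log\mathbb E\exp\Big(\chi\sum_{a\in\mathcal C}\delta_a\Big)\le C|\mathcal C|4^{-i\beta}.$$
Hölder's inequality over the classes gives $\log\mathbb E\exp(\sum_a\delta_a)\le Ck4^{-i\beta}$. Also $|\mathbb E\sum_a\delta_a|\le Ck4^{-i\beta}$. Apply (4). ∎

### B.2 From Energies to Scores

**Proposition 10 (Pooling).** *There are filters $A_2,B_0,B_1$, depending only on $b$ and of length at most $Cb^C$, with the following property. Let $P'$ be a law on $[-1,1]^{D'}$, $D'\le2^b$, whose first $D$ coordinates have law $P_0$. The grid network with these filters and any energy $U$ satisfies*
$$\mathcal E(\mathbf f)\le2\,\mathrm{KL}(P',Q_{U\circ z})+CD2^{-b}.$$

*Proof.* Consider the ideal maps
$$A_2^*=zw-\frac{\gamma z^2}2,\qquad B_0^*=\log(e^\alpha+e^{\alpha'}),\qquad B_1^*=u'+\frac{u-u'}{1+e^{\alpha'-\alpha}}.$$
With these maps, the output is the average of $(z_1,\dots,z_D)$ with weights proportional to $\exp\{U(z)+\sum_{i\le D}(z_iw_i-\gamma z_i^2/2)\}$. This is the exact denoiser $M_Q$ of the law $Q$ of the first $D$ coordinates of $z(x)$ under $Q_{U\circ z}$. By (5) and data processing,
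$$\mathcal E(\mathbf f_Q)\le\mathrm{KL}(P',Q_{U\circ z})+D2^{-b}.$$

Let $\eta=2^{-6b}$. We approximate the ideal maps within $\eta$ for $|z|\le1$, $|w|,\gamma\le2^b$, $|u|,|u'|\le2$ and all real $\alpha,\alpha'$. Products on these ranges have networks of size $O(b)$ (Yarotsky, 2017). Next,
$$B_0^*=\max(\alpha,\alpha')+\log(1+e^{-|\alpha-\alpha'|}).$$
The last function of $|\alpha-\alpha'|$ and the logistic function approach their limits exponentially fast, so their arguments may be clipped at $O(b)$. Both are analytic and bounded in a complex neighborhood of radius $2$ of that range. Taylor polynomials of degree $O(b)$ on $O(b)$ intervals, joined by a piecewise linear partition of unity, give networks of size $Cb^C$. The weights need rounding only in subnetworks with bounded inputs, and $Cb^C$ digits suffice.

Suppose that $\|w\|_\infty\le2^b$. There are $bD'\le4^b$ pooling rounds, and $B_0^*$ is 1-Lipschitz in sup-norm. Every $\alpha$ is therefore computed within $(D+bD')\eta\le2\cdot4^b\eta$. The map $B_1^*$ is 1-Lipschitz in $(u,u')$. It is also 1-Lipschitz in $(\alpha,\alpha')$ when $u,u'\in[-1,1]$, as holds for the ideal states. Each round thus adds at most $3\cdot4^b\eta$ to the error in $u$. The total is at most $3\cdot4^{-b}$, which also keeps all computed values in $[-2,2]$.

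For $w=\gamma X_0+\sqrt\gamma Z$ and $\gamma\le2^{b-1}$, the event $\|w\|_\infty>2^b$ has probability at most $2D\exp(-2^{b-2})$. On this event, $\|M-M_Q\|_2^2\le4D$. Hence $\int\mathbb E\|M-M_Q\|_2^2\,d\gamma\le CD2^{-b}$. The triangle inequality completes the proof. ∎

### B.3 Proof of Theorem 3

Put $\nu=d/\beta$, so that $\rho_n(K)^{2+\nu}=K^\nu/n$. The assumption $\epsilon_n\le1$ implies that $k$ and $K$ are at most $C(nD)^C$. We first find an energy $U$ with $\mathrm{KL}(Q_\Psi,Q_U)\le C\epsilon_n^2$ and a description of at most $Cn\epsilon_n^2$ bits.

*Cases (a)–(c).* Lemma 5 gives approximations $g_{a,j}$ with error $2^{-j}$. They come from fixed sets of log-cardinality at most $C(K2^j)^\nu$, and have at most $C(K2^j)^\nu$ polynomial pieces. Apply Proposition 8 with $J_a=J$ and $q_{a,j}=q_j$ as specified below. Put $\xi_{a,0}=1$, $r=(\nu+2)/2$ and
$$\mathrm{cost}=\sum_{a,j}\xi_{a,j}(K2^j)^\nu .$$

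Suppose first that $\nu\le2$. Let $\rho=\rho_n(K)$, $h=\lceil\log_2(1/\rho)\rceil$ and $J=2h$. Take
$$q_j=1\quad(j\le h),\qquad1/q_j=\lfloor2^{r(j-h)}\rfloor\quad(h<j\le2h).$$
Then $q_j\ge2^{-j}$, because $r\le2$. Since $k4^{-h}\le k\rho^2\le1$,
$$\mathbb E\,\mathrm{KL}\le Ck4^{-h}\sum_{l=0}^h2^{-(2-r)l},\qquad\mathbb E\,\mathrm{cost}\le Ck(K2^h)^\nu\sum_{l=0}^h2^{-(r-\nu)l}.$$
Both sums are bounded if $\nu<2$, and are at most $C\log n$ if $\nu=2$. Moreover $(K2^h)^\nu\le Cn\rho^2$.

Now suppose that $\nu>2$, so that $2<r<\nu$. Take
$$J=\lceil\log_2(k/\epsilon_n)\rceil,\qquad1/q_j=1\vee\lfloor k2^{-r(J-j)}\rfloor .$$
Since $k\le2^J$, we have $2^{-j}\le q_j\le2\cdot2^{r(J-j)}/k$. Therefore
$$\mathbb E\,\mathrm{KL}\le Ck^24^{-J}\sum_{l\ge0}2^{-(r-2)l},\qquad\mathbb E\,\mathrm{cost}\le2(K2^J)^\nu\sum_{l\ge0}2^{-(\nu-r)l}.$$
Here $k^24^{-J}\le\epsilon_n^2$ and $(K2^J)^\nu\le C(kK/\epsilon_n)^\nu=Cn\epsilon_n^2$.

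In all three cases, Markov's inequality gives a realization with $\mathrm{KL}\le C\epsilon_n^2$ and $\mathrm{cost}\le Cn\epsilon_n^2$. Describe it by $D'$, the scopes, the retained levels, and the indices of the approximations used at those levels. This takes at most $C\,\mathrm{cost}+Ck\log(2k)$ bits. The second term is also at most $Cn\epsilon_n^2$. Indeed, for $\nu\le2$ we have $k\le n$ and $n\epsilon_n^2\ge kn^{\nu/(2+\nu)}$, while for $\nu>2$ we have $n\epsilon_n^2\ge k^2$.

*Cases (d) and (e).* In case (d), apply Proposition 9 with $2^i\asymp n^{1/(2\beta+d)}$. The description has $Ck\{2^{id}+\log(2k)\}\le Cn\epsilon_n^2$ bits. In case (e), condition (D) holds with $\Delta=d$, and one approximation serves all translates. Take $2^i\asymp(nD)^{1/(2\beta+d)}$. The divergence is at most $CD4^{-i\beta}\le C\epsilon_n^2$, and the description has $C(2^{id}+\log D)\le Cn\epsilon_n^2$ bits.

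*Implementation.* Each $U$ above is a sum of piecewise polynomials with at most $Cn\epsilon_n^2$ pieces in total, counting translates only once in case (e). The weights $1/q_j$, the inverse side lengths and the Lipschitz constants of the pieces are at most $C(nD)^C$. For large $C_0$, the grid refines all pieces and $\|U-U\circ z\|_\infty\le1/(2n)$.

A Boolean circuit with $Cb^C$ gates tests whether $z$ lies in a given piece and evaluates its polynomial to $O(b)$ digits. Boolean gates are computed exactly by $u\mapsto1-u$ and $(u,v)\mapsto(u+v-1)_+$. We obtain an energy $\widetilde U$ of length at most $Cb^Cn\epsilon_n^2$ with $\|U-\widetilde U\circ z\|_\infty\le1/n$. It uses $A_1$ in case (e) and $A_0$ otherwise.

Let $\mathcal L$ contain one grid network for each admissible description, with the filters of Proposition 10. Since $\epsilon_n^2\ge1/n$, that proposition and (4) give the result. ∎

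## Appendix C. Proofs for the Convergence Rate

**Proposition 11 (Oracle inequality).** *For every $P_0$ on $[-1,1]^D$, the estimator (3) satisfies*
$$\mathbb E\,d_{\rm TV}(P_{\underline T},\widehat P)^2\le2\inf_{\mathbf f}\Big\{\mathcal E(\mathbf f)+\frac2n\log\frac1{\pi_{\mathbf f}}\Big\}+De^{-2b}.$$

*Proof.* Let $\mathbf R_{\mathbf f}$ be the path law of the equation in (2) started from $P_{\overline T}$, and put $\mathbf R=\mathbf R_{\mathbf f_0}$. Let $\mathbf R^x$ be the law of the reversed forward process given $X_0=x$. Then $\mathbf R=\int\mathbf R^x\,dP_0(x)$ and $\mathbf R^x\ll\mathbf R$. Under $\mathbf R^x$, the field is $\mathbf f^x(y,t)=(\mu_tx-y)/\sigma_t^2$.

By Girsanov's theorem,
$$\Lambda:=\log\frac{d\mathbf R_{\mathbf f}}{d\mathbf R}=\int\langle\mathbf f-\mathbf f_0,\ dY-(Y+2\mathbf f_0)\,ds\rangle-\int\|\mathbf f-\mathbf f_0\|_2^2\,ds .$$
Taking the expectation under $\mathbf R^x$ gives
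$$\mathbb E_{\mathbf R^x}\Lambda=\mathbb E_{\mathbf R^x}\int\big(\|\mathbf f_0-\mathbf f^x\|_2^2-\|\mathbf f-\mathbf f^x\|_2^2\big)\,ds=\ell_{\mathbf f_0}(x)-\ell_{\mathbf f}(x).$$
Jensen's inequality now yields
$$\mathbb E\exp\{-\tfrac12(\ell_{\mathbf f}-\ell_{\mathbf f_0})(X_0)\}\le\mathbb E_{\mathbf R}e^{\Lambda/2}=:a_{\mathbf f},$$
where $a_{\mathbf f}$ is the Hellinger affinity of $\mathbf R$ and $\mathbf R_{\mathbf f}$. Hence
$$\mathbb E\sum_{\mathbf f}\pi_{\mathbf f}\,a_{\mathbf f}^{-n}\exp\Big\{-\frac12\sum_{i=1}^n(\ell_{\mathbf f}-\ell_{\mathbf f_0})(X^i)\Big\}\le1 .$$

Keep only the term $\mathbf f=\widehat{\mathbf f}$, take logarithms, and apply Jensen's inequality again. The minimizing property (3) gives
$$\mathbb E[-2\log a_{\widehat{\mathbf f}}]\le\inf_{\mathbf f}\{\mathcal E(\mathbf f)+2n^{-1}\log(1/\pi_{\mathbf f})\}.$$
Also $d_{\rm TV}(\mathbf R,\mathbf R_{\mathbf f})^2\le1-a_{\mathbf f}^2\le-2\log a_{\mathbf f}$.

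Finally, replacing the initial law by the standard normal costs at most $d_{\rm TV}(P_{\overline T},N(0,\mathbb I_D))$. By Pinsker's inequality and convexity of the divergence, the square of this distance is at most $De^{-2b}/2$. ∎

### C.1 Proof of Theorem 1(i) and (ii)

We may assume that $\epsilon_n\le1$. Apply Proposition 11 and Theorem 3, with equal weights on $\mathcal L$ for (i) and with the weights $2^{-|\mathbf f|}$ for (ii). Lemma 6, with $H=CkK$ and $s=\beta\wedge1$, gives $d_{\rm TV}(P_0,P_{\underline T})\le1/n$ when $C_0$ is large. ∎

### C.2 Proof of Theorem 2

Put $\rho_a=(H_a/n)^{1/(2+\nu_a)}$. We may assume that $\sum_a\rho_a^2\le1$. Let $r=(\bar\nu+2)/2$, $h_a=\lceil\log_2(1/\rho_a)\rceil$ and $J_a=2h_a$, so that $J_a\le\log_2n+2$.

Apply Proposition 8 to the given filters, with $q_{a,j}=1$ for $j\le h_a$ and $1/q_{a,j}=\lfloor2^{r(j-h_a)}\rfloor$ otherwise. Since $r<2$, the expected divergence is at most $C\sum_a\rho_a^2$. The levels up to $h_a$ telescope to $g_{a,h_a}$. Since $r>\bar\nu$, the expected length of the energy is at most
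$$C\sum_aH_a2^{\nu_ah_a}\Big\{1+\sum_{l\ge1}2^{-rl}(2^{\bar\nu l}+l)\Big\}\le Cn\sum_a\rho_a^2 .$$
Choose a realization for which the divergence plus the length divided by $n$ is at most its mean. Propositions 10 and 11 finish the proof. ∎

### C.3 Proof of Theorem 1(iii)

Fix $k$ distinct $d$-element scopes and no hidden variables. Let $t=k$ in cases (a), (b) and (d). In case (e), let $t=1$ and use the $D$ translates of a segment of $d$ sites. Thus $t$ is the number of free potentials. Put
$$n'=nk/t,\qquad m=\lceil100(K^2n')^{1/(2\beta+d)}\rceil,\qquad\delta=c_1\min\{Km^{-\beta},k^{-1/2}\},$$
with $c_1$ small. Put also $\epsilon=\sqrt k\,\delta$ and $N=tm^d$. Then $\epsilon\le c_1$, $N\ge100$ and $n\epsilon^2\le c_1^2N$.

*Construction.* Let $\varphi\ne0$ be smooth, odd, bounded by one and supported in $(-1,1)$. Divide $[-1,1]$ into $m$ equal intervals. Let $L_i$ be the index of the interval containing $x_i$, and let $V_i$ be the value at $x_i$ of the copy of $\varphi$ rescaled to that interval. For $\omega\in\{\pm1\}^N$, define
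$$T_\omega=\delta\sum_{a=1}^k\omega_{a,L_{I_a}}\prod_{i\in I_a}V_i ,$$
where the signs do not depend on $a$ when $t=1$. Each potential has norm at most $C\delta m^\beta\le K$.

Under the uniform law $\mathsf U$, the $L_i$ and $V_i$ are all independent. The $V_i$ are symmetric with a fixed variance $v>0$. In particular, $\mathbb E_{\mathsf U}T_\omega=0$.

*Divergences.* For uniform $\omega$ and $x\sim\mathsf U$, the variable $T_\omega(x)$ is sub-Gaussian with variance proxy $d^2\epsilon^2$. When $t=k$, this follows by conditioning on $x$. When $t=1$, apply the bounded differences inequality to the signs of the $V_i$, each of which occurs in $d$ terms. Therefore a set $\Omega$ containing at least half of all $\omega$ satisfies
$$\mathbb E_{\mathsf U}[T_\omega^2e^{|T_\omega|}]\le C\epsilon^2 .$$
For $\omega\in\Omega$, the normalizer $Z_\omega=\mathbb E_{\mathsf U}e^{T_\omega}$ lies in $[1,1+C\epsilon^2]\subseteq[1,2]$. Moreover,
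$$\mathrm{KL}(Q_{T_\omega},\mathsf U)\le\mathbb E_{\mathsf U}[T_\omega(e^{T_\omega}-1)]\le C\epsilon^2 .$$

*Separation.* Let $\omega,\omega'\in\Omega$ differ in at least $N/8$ places, and put $S=T_\omega-T_{\omega'}$. Distinct scopes give orthogonal terms, so $\mathbb E_{\mathsf U}S^2\ge v^d\epsilon^2/2$. Given the $L_i$ and $|V_i|$, the variable $S$ is a polynomial of degree $d$ in independent signs. Bonami's inequality, $\mathbb ES^4\le9^d(\mathbb ES^2)^2$ for such polynomials (O'Donnell, 2014), gives $\mathbb E_{\mathsf U}S^4\le9^d(4\epsilon^2)^2$.

As $S$ is centered, the Paley–Zygmund inequality shows that $\mathsf U(|S-y|\ge c_2\epsilon)\ge c_2$ for every real $y$, where $c_2=c_2(d)>0$. Take $y=\log(Z_\omega/Z_{\omega'})$, so that $S-y$ is the log-ratio of the two densities. Outside a set of measure $C\epsilon^2\le c_2/2$, both $|T_\omega|$ and $|T_{\omega'}|$ are at most one, and both densities relative to $\mathsf U$ are at least $1/(2e)$. Thus $d_{\rm TV}(Q_{T_\omega},Q_{T_{\omega'}})\ge c\epsilon$.

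*Conclusion.* A Hamming ball of radius $N/8$ contains at most a fraction $e^{-9N/32}$ of all sign vectors. Hence $\Omega$ has an $N/8$-separated subset of log-cardinality at least $N/4$. Since $n\epsilon^2\le c_1^2N$, Fano's inequality gives minimax risk at least $c\epsilon$. Finally,
$$\epsilon\asymp1\wedge\sqrt k\,\rho_{n'}(K),$$
which proves cases (a), (b), (d) and (e).

For case (c), let all $k$ scopes and potentials coincide. Their sum is an arbitrary potential of norm at most $kK$. Apply the bound just proved with one scope and norm $kK$. ∎

## Appendix D. Proof of Theorem 4

By Håstad, Impagliazzo, Levin and Luby (1999), (O) gives a polynomial-time map $\Gamma:\{\pm1\}^\lambda\to\{\pm1\}^m$, $m=\lambda^2$, with the following property. No polynomial-size circuit distinguishes its output on a uniform seed from a uniform string, except with negligible advantage. Here *negligible* means smaller than every inverse polynomial in $\lambda$.

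### D.1 Construction

Compute $\Gamma$ by a circuit with $W$ wires, NAND and copy gates, and fan-out at most two. Append to each output a chain of $r=\lambda m^2W$ copy gates, preserving the fan-out bound. Call these $N=mr$ new variables the *copies*. Put $D'=W+N$. In part (ii), the $W$ wires are hidden.

Let $R=(\log\lambda)^2$. Fix a smooth odd $\theta:[-1,1]\to[-1,1]$ with $\theta(u)=\operatorname{sign}u$ for $|u|\ge1/2$. Give the seed variables independent densities proportional to $e^{Ru^2}$. Give every other variable $v$ the conditional density proportional to $e^{Rsv}$, where

- $s=\theta(u)$ for a copy gate with parent $u$;
- $s=\{1-\theta(u)-\theta(u')-\theta(u)\theta(u')\}/2$ for a NAND gate with parents $u,u'$.

This is a Bayesian network with $d=\Delta=3$. Every derivative of positive order of $y\mapsto\log(\sinh y/y)$ is bounded. The log conditional densities therefore have $\beta$-Hölder norms polynomial in $R$.

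For $s\in\{\pm1\}^m$, let $P_s$ make the copies independent, with density proportional to $e^{Rs_jv}$ in chain $j$. Let $P^\circ$ be the mixture of the $P_s$ over $s=\Gamma(\text{seed})$, and let $Q$ be their mixture over uniform $s$.

A seed variable lies in $(-1/2,1/2)$ with probability at most $5e^{-R/2}$. A gate with $s=\pm1$ has $sv<1/2$ with probability at most $e^{-R/2}$. Couple the network with the ideal Boolean computation until the first such event. This shows that the law $P^{\rm cp}$ of the copies is at negligible total variation distance from $P^\circ$.

### D.2 Small Networks Cannot Distinguish $P^\circ$ from $Q$

Consider a plain denoiser of the copies that has polynomial size and may take additional Gaussian inputs. Fix any subinterval of $[\gamma_{\overline T},\gamma_{\underline T}]$. We claim that

$$\text{its expected losses on this interval under }P^{\rm cp},\ P^\circ\text{ and }Q\text{ differ by }o(1). \tag{6}$$

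The loss is polynomially bounded, which settles the first pair. For the second pair, consider the following test. Given $s$, draw $X\sim P_s$, a uniform $\gamma$ in the interval, and the Gaussian inputs. Accept with probability $\|M(\gamma X+\sqrt\gamma Z,\gamma)-X\|_2^2/(4N)$. The expected loss is a polynomially bounded multiple of the acceptance probability.

On polynomially bounded inputs, a plain network of size $S$ is $2^{\mathrm{poly}(S,\lambda)}$-Lipschitz in its inputs and weights. The test can therefore be run with polynomially many digits, up to negligible error. The claim follows from the security of $\Gamma$.

### D.3 Proof of Part (i)

Let $\gamma_*=1/r$. Restrict the loss to the copies and to $\gamma\in[\gamma_{\overline T},\gamma_*]$. For a law $P$ of the copies, let $B(P)$ be the Bayes risk on this interval when only the noisy copies are observed. Extra observations can only lower the Bayes risk. Hence $\mathcal E(\mathbf f)$ is at least the restricted loss of $\mathbf f$ minus $B(P^{\rm cp})$.

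Replace the noisy observations of the wires by $\sqrt\gamma Z$. Conditionally on the data, this changes their law by at most $\sqrt{\gamma W}/2$ in total variation. The restricted loss changes by at most $N\gamma_*\sqrt{\gamma_*W}=\lambda^{-1/2}$. By (6), the resulting loss is at least $B(Q)-o(1)$. Also $B(P^{\rm cp})=B(P^\circ)+o(1)$, because the loss is polynomially bounded. Thus
$$\mathcal E(\mathbf f)\ge B(Q)-B(P^\circ)-o(1).$$

Write $w_\gamma=\gamma X+\sqrt\gamma Z$. The identity of Guo, Shamai and Verdú (2005) states that
$$B(P)=I_P(X;w_{\gamma_*})-I_P(X;w_{\gamma_{\overline T}}).$$
The last term is at most $N\gamma_{\overline T}/2=o(1)$. Next,
$$I(X;w_{\gamma_*})=I(s;w_{\gamma_*})+I(X;w_{\gamma_*}\mid s).$$
By symmetry, the conditional term is the same under $P^\circ$ and $Q$. Under $P^\circ$, the first term is at most $\lambda\log2$.

Under $Q$, the chains are independent. The sum of $w_{\gamma_*}$ over chain $j$ equals the average of that chain plus a standard normal variable. The average times $s_j$ exceeds $1/2$ with probability $1-o(1)$. The sign of the sum therefore equals $s_j$ with probability at least $2/3$ for large $\lambda$, and $I_Q(s;w_{\gamma_*})\ge cm$.

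It follows that $\mathcal E(\mathbf f)\ge c\lambda^2-\lambda\log2-o(1)$. Since $D$ is polynomial in $\lambda$, this proves (i).

### D.4 Proof of Part (ii)

Now $D=N$ and $P_0=P^{\rm cp}$. We first construct a plain field $\mathbf g$ of polynomial size with $\mathcal E_Q(\mathbf g)=o(1)$. Let $Q^G$ be the law of $z(X)$ under $Q$. By (5), $\mathcal E_Q(\mathbf f_{Q^G})\le D2^{-b}=o(1)$.

The denoiser of $Q^G$ is computed by two stages of pooling. For each coordinate $i$ and sign $s$, pool over $z\in G$. Start from $u=z$ and $\alpha=A_2^*(z,w_i,\gamma)$ plus the log-probability of $z$ given $s$. This yields a state $(\alpha_{i,s},u_{i,s})$. By Bayes' formula, output $i$ is obtained by pooling the two states $(\sum_{i'}\alpha_{i',s},u_{i,s})$, $s=\pm1$, where $i'$ ranges over the chain containing $i$.

This uses $O(D2^b)$ copies of the filters of Proposition 10, a polynomial number. The error bounds in the proof of that proposition apply and give $\mathbf g$.

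Choose $C_1$ so that $\mathbf g$ has size at most $D^{C_1}$. Then $\mathbb E_{P_0}\ell_{\mathbf f}\le\mathbb E_{P_0}\ell_{\mathbf g}+o(1)$. Applying (6) to both fields gives
$$\mathcal E_Q(\mathbf f)\le\mathcal E_Q(\mathbf g)+o(1)=o(1).$$
Girsanov's theorem and Pinsker's inequality, applied with data law $Q$, yield $d_{\rm TV}(Q_{\underline T},\widehat P_{\mathbf f})\to0$.

Let $E$ be the event that the signs of the $m$ chain sums form a string in the range of $\Gamma$. Hoeffding's inequality gives $P_0(E)\to1$. Under $Q_{\underline T}$ these signs are independent and uniform, so $Q_{\underline T}(E)\le2^{\lambda-m}\to0$. This proves (ii).

### D.5 Proof of Part (iii)

Choose $\beta$ with $2\beta>3$ and $2\beta\eta>3$, and let $n=\lceil D^{1+\eta}\rceil$. We have $k\le2D$, and $K$ is polylogarithmic in $D$. In case (a), it follows that $\epsilon_n\le D^{-c}$ for some $c>0$ and all large $D$. For large $\kappa$, Theorems 1(ii) and 3 apply. They give risk $Cb^C\epsilon_n\to0$, score error $C\epsilon_n^2\to0$, and length $Cb^Cn\epsilon_n^2=o(n)$. ∎
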